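# An algorithm for Regular XPath that is linear in the document and subquadratic in the query

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a query $\varphi$ of Regular XPath with data comparisons can be evaluated in a data tree $t$ in time $O(|\varphi|^{\omega-1+\varepsilon}|t|)$, where $\omega\le 9/4$ is the exponent of matrix multiplication. Earlier algorithms were exponential in the query or superlinear in the tree. Without fast matrix multiplication we obtain time $O(|\varphi|^2|t|)$, and this exponent is optimal under the combinatorial $k$-Clique conjecture.

## 1. Introduction

This paper is about evaluating queries in data trees. A data tree is an ordered tree in which every node has a label and a data value. It is the usual model of an XML document. The queries come from XPath, and the most interesting ones have the form $\alpha=\beta$, where $\alpha$ and $\beta$ describe walks in the tree. Such a query selects a node $x$ if some $\alpha$-walk and some $\beta$-walk, both starting in $x$, end in nodes with the same data value. The evaluation problem is to compute all nodes that a query $\varphi$ selects in a tree $t$.

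Documents are large, so one wants a running time that is linear in $|t|$. Queries are smaller, but a factor exponential in $|\varphi|$ is still prohibitive. Without data comparisons there is no conflict between these requirements: Gottlob, Koch and Pichler evaluate Core XPath in time $O(|\varphi||t|)$ [12].

With comparisons, linear data complexity was first achieved by Bojańczyk and Parys [6]. Parys made the dependence on the query polynomial for XPath without the Kleene star [18]. The best bounds we know of are in [8]. They are $O(|\varphi|^3|t|)$ without the star, and either $O(2^{O(|\varphi|)}|t|)$ or $O(|\varphi|^3|t|\log|t|)$ for Regular XPath, which has the star. In the setting of words, the exponential can be avoided by using factorization forests [7]. For trees, these results leave open whether Regular XPath can be evaluated in time linear in the document and polynomial in the query.

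We give a positive answer, with a polynomial of low degree. The running time is
$$O(|\varphi|^{\omega-1+\varepsilon}\,|t|)\qquad\text{for every }\varepsilon>0 .$$
With the recent bound $\omega\le 9/4$ [17, 19], this is $O(|\varphi|^{5/4+\varepsilon}|t|)$. It improves on the earlier bounds also for queries without the star.

Where does the saving come from? Earlier algorithms spend at least one product of $|\varphi|\times|\varphi|$ matrices on each node of the document. We spend about one product on each group of $|\varphi|$ nodes. This is possible for two reasons. The query is a tree too, so the document and the query can be cut into pieces simultaneously. And the work done for different data values can be arranged so that many of them use the same matrix at the same moment.

Several ingredients are borrowed. Precomputing loops, and attaching pairs of states to a skeleton of each data class, are ideas from [6, 8]. Cutting a graph along small separators is nested dissection [15]. Clustered parse trees are combined with matrix multiplication in [4], for a different problem. Shortcuts for path products in trees go back to [2, 9], and tabulating very small subtrees goes back to [11].

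We also obtain the following three results.

1. A version of the algorithm is combinatorial, i.e. it does not use fast matrix multiplication. It runs in time $O(|\varphi|^2|t|)$.

2. The exponent $2$ in this bound cannot be lowered, assuming the combinatorial $k$-Clique conjecture. This holds already for one comparison and no star. We do not claim that the exponent $\omega-1$ is optimal among all algorithms.

3. Both upper bounds extend from trees to data graphs of bounded treewidth.

## 2. Preliminaries

We write $\lg x$ for $\log_2(2x)$ and $[\kappa]$ for $\{1,\dots,\kappa\}$. Algorithms run on a RAM whose words have logarithmic length.

**Trees.** Trees are finite and rooted. In a *binary* tree every node has at most two children. Two nodes are *close* if they are equal or adjacent. A node is *between* $u$ and $w$ if it lies on the path from $u$ to $w$, endpoints included. After linear preprocessing, lowest common ancestors can be found in constant time [13].

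A set of nodes is *closed* if it is closed under lowest common ancestors. Closing a set at most doubles its size. A nonempty closed subset $B$ of a binary tree is itself a binary tree, in which the parent of a node is its nearest proper ancestor in $B$. Each edge of $B$ stands for a path of the original tree. The path between two nodes of $B$ is the concatenation of the paths that stand for the edges of $B$ between them.

**Data trees.** A data tree $t$ is an unranked ordered tree in which every node has a label and a data value. Attributes and text are modeled as nodes. We assume that data values are numbers from $\{1,\dots,|t|\}$. Replacing the strings of a document by numbers is independent of the query, and is discussed in [8].

**Regular XPath.** Path expressions and node expressions are given by the grammar
$$
\begin{aligned}
\alpha,\beta\ &::=\ \downarrow\ \mid\ \uparrow\ \mid\ \rightarrow\ \mid\ \leftarrow\ \mid\ [\varphi]\ \mid\ \alpha/\beta\ \mid\ \alpha\cup\beta\ \mid\ \alpha^*\\
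\varphi,\psi\ &::=\ a\ \mid\ \neg\varphi\ \mid\ \varphi\wedge\psi\ \mid\ \varphi\vee\psi\ \mid\ \langle\alpha\rangle\ \mid\ \alpha=\beta\ \mid\ \alpha\neq\beta\ \mid\ \alpha<\beta .
\end{aligned}
$$
A path expression denotes a binary relation on nodes. The four *moves* go to a child, the parent, the next sibling and the previous sibling. The *test* $[\varphi]$ is the identity on the nodes selected by $\varphi$. The other operations are composition, union and reflexive transitive closure.

A node expression, also called a *query*, selects a set of nodes. The query $a$ selects the nodes with label $a$, and $\langle\alpha\rangle$ selects the domain of $\alpha$. The query $\alpha=\beta$ selects $x$ if there are $(x,y)\in\alpha$ and $(x,y')\in\beta$ such that $y$ and $y'$ have equal data values. Likewise for $\ne$ and $<$.

**Binary trees.** We view a data tree as a binary tree $T$ with the same nodes, whose edges lead to the first child and to the next sibling. Let $\downarrow_1$ be the move to the first child and $\uparrow_1$ its inverse. We replace $\downarrow$ by $\downarrow_1/\rightarrow^*$ and $\uparrow$ by $\leftarrow^*/\uparrow_1$. The query grows by a constant factor, and every move now follows one edge of $T$.

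**Matrices.** Matrices and column vectors are Boolean. The operations $\vee$ and $\le$ are entrywise. To *add* $A$ to $A'$ means to replace $A'$ by $A'\vee A$.

Call $\gamma\in(2,3]$ *admissible* if two $k\times k$ matrices can be multiplied in time $O(\mu)$, where
$$\mu=\mu(k)=k^\gamma/\lg k .$$
Every $\gamma\in(\omega,3]$ is admissible. The value $\gamma=3$ is admissible by a combinatorial algorithm, the method of Four Russians [3]. We fix an admissible $\gamma$ for the whole paper.

Note that $k^2=O(\mu)$. By repeated squaring, the reflexive transitive closure $A^*$ is computed in time $O(k^\gamma)$. We will also use *batching*. Given $\ell$ vectors $a_i$ and $\ell$ vectors $b_i$, one can compute all the vectors $Aa_i$, or the matrix $\bigvee_i a_ib_i^\top$, in time $O((1+\ell/k)\mu)$. It is enough to pack the vectors into square matrices, $k$ at a time.

**Cutting a tree.** All our decompositions come from the following standard lemma.

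**Lemma 1.** *Let $U$ be a binary tree with $N$ nodes, let $b\ge1$, and let $Z$ be a set of at most two nodes. In time $O(N)$ one can compute a closed set $B$ of size $O(1+N/b)$ that contains $Z$ and the root, such that every component of $U-B$ has fewer than $b$ nodes. There are at most $2|B|$ components. Each is joined to $B$ by one edge going up and at most one edge going down.*

*Proof.* Traverse $U$ bottom-up. When the part of the current subtree that has not yet been cut off has at least $b$ nodes, put its root into $B$ and cut this part off. This happens at most $N/b$ times. Then add $Z$ and the root, and close the set.

The top node of a component is a child of a node in $B$, which bounds the number of components. If two edges went down from a component to $B$, then the lowest common ancestor of their lower ends would be in the component. This is impossible, as $B$ is closed. ∎

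## 3. Evaluating comparisons

In this section we state the main result and reduce it to a problem about reachability in a product of two trees.

**Example 1.** Consider the query
$$(\uparrow/\uparrow)^*/[a]\ =\ \downarrow^*/[b].$$
It selects $x$ if an ancestor of $x$ at even distance, with label $a$, has the same data value as a descendant of $x$ with label $b$. One backward search finds the nodes that are selected because of one given data value. There may be linearly many data values, so repeating this search takes quadratic time.

**Main result.**

**Theorem 1.** *For every admissible $\gamma$, the nodes selected by a Regular XPath query $\varphi$ in a data tree $t$ can be computed in time $O(|\varphi|^{\gamma-1}|t|)$.*

We start the proof here, in order to isolate the difficult case. Let $n=|t|$. We evaluate the node subexpressions of $\varphi$ from the inside out. Labels and Boolean operations take time $O(n)$ each.

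Consider a comparison of $\alpha$ and $\beta$ whose tests have already been evaluated. Let $S$ be the binary tree whose root $\rho$ has the parse trees of $\alpha$ and $\beta$ as subtrees, with moves and tests as leaves. Let $q=|S|$. The values of $q$ over all subexpressions sum to $O(|\varphi|)$. Hence it suffices to process each subexpression in time $O(q^{\gamma-1}n)$.

We use the automaton of Thompson [20]. Its *configuration graph* $G$ has vertex set $T\times S\times[4]$. For a leaf $\sigma$ of $S$, there is an edge from $(x,\sigma,1)$ to $(y,\sigma,2)$ whenever $(x,y)$ belongs to the move or test $\sigma$. The remaining edges do not change the first coordinate, which we omit in the table.

| node of $S$ | edges |
|---|---|
| $\sigma=\sigma_1/\sigma_2$ | $(\sigma,1)\to(\sigma_1,1)$, $\ (\sigma_1,2)\to(\sigma,3)\to(\sigma_2,1)$, $\ (\sigma_2,2)\to(\sigma,2)$ |
| $\sigma=\sigma_1\cup\sigma_2$ | $(\sigma,1)\to(\sigma_i,1)$, $\ (\sigma_i,2)\to(\sigma,2)$ for $i=1,2$ |
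| $\sigma=\sigma_1^*$ | $(\sigma,1)\to(\sigma,3)\to(\sigma,2)$, $\ (\sigma,3)\to(\sigma_1,1)$, $\ (\sigma_1,2)\to(\sigma,3)$ |
| $\rho$ | $(\rho,1)\to(\alpha,1)$, $\ (\alpha,2)\to(\rho,2)$, $\ (\rho,3)\to(\beta,1)$, $\ (\beta,2)\to(\rho,4)$ |

Color the vertices $(y,\rho,2)$ and $(y,\rho,4)$ by the data value of $y$. By induction on expressions, the colors reachable from $(x,\rho,1)$ are the data values of the nodes $y$ with $(x,y)\in\alpha$. The same holds for $(x,\rho,3)$ and $\beta$.

The least color reachable from each vertex is computed in time $O(qn)$. Search backwards from the colored vertices in increasing order of color, never entering a vertex twice. The greatest color is computed in the same way. These numbers decide $\alpha<\beta$. They also decide $\alpha\ne\beta$, which holds when both sets of colors are nonempty and their four extreme values are not all equal. One backward search handles $\langle\alpha\rangle$.

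Only $\alpha=\beta$ remains, and it is covered by the proposition below. A *product graph* over binary trees $T$ and $S$ is a directed graph on $T\times S\times[\kappa]$ in which an edge from $(x,\sigma,i)$ to $(x',\sigma',i')$ is allowed only if $x,x'$ are close and $\sigma,\sigma'$ are close. Its *terminals* are the vertices $(x,\rho,i)$, where $\rho$ is the root of $S$. Some terminals have a color, which is a number not exceeding $\kappa|T|$. Two vertices *meet* if some color is reachable from both.

**Proposition 1.** *Consider a product graph with $|T|=n$ and $|S|=q$. In time $O(\kappa^\gamma q^{\gamma-1}n)$ one can decide, for all $x\in T$ and $i,j\in[\kappa]$, whether $(x,\rho,i)$ and $(x,\rho,j)$ meet.*

**Proof strategy.** In Section 3.1 we explain the ideas on words. In Section 3.2 we state Theorem 2, which concerns trees labeled by arbitrary matrices. In Section 4 we compress a product graph to such a tree, with about $n/q$ nodes, and derive Proposition 1. Theorem 2 is proved in Section 5.

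### 3.1. Discussion of the proof

Suppose that the document is a word, $\alpha$ walks to the left, and $\beta$ walks to the right. Let $u<w$ be consecutive positions with data value $c$. Suppose that we know the states in $u$, and the states in $w$, from which $c$ can be reached. This determines which positions between $u$ and $w$ are selected because of $c$.

The intervals for different data values overlap, so we cannot afford to scan each of them. Instead, we fix a small family of standard intervals, such that every interval is a union of two standard ones. In each standard interval we record the pairs of states, one at each end, that lead to a common data value. After that the data values are forgotten, and the pairs are pushed into shorter intervals by matrix products.

Each data value does only a few operations on vectors per occurrence, and these operations are batched by standard interval. The family of standard intervals is too large by a logarithmic factor, which we remove at the end.

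All this costs about one product per position. To do better, we first replace each block of $q$ positions by one matrix of dimension $O(q)$. The configurations over a block form a $q\times q$ array with separators of size $O(q)$, because $S$ is a tree. Therefore the matrix of a block can be computed in time $O(q^\gamma)$.

### 3.2. The core result

A *transfer system* of dimension $k$ on a binary tree $U$ assigns a $k\times k$ matrix $R(u,v)$ to every pair of nodes, so that:

- **(R1)** $I\le R(u,u)$ and $R(u,v)R(v,w)\le R(u,w)$ for all $u,v,w$;
- **(R2)** $R(u,v)R(v,w)=R(u,w)$ whenever $v$ is between $u$ and $w$.

By (R2), a transfer system is determined by its values on close pairs, and this is how we represent it. Its restriction to a subtree, or to a closed set, is again a transfer system.

A *mark* is a triple $(c,u,a)$ consisting of a color, a node and a vector of length $k$, possibly zero. An *instance* is a transfer system together with a list of marks. For an instance, define
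$$s_c(v)=\bigvee_{\text{marks }(c,u,a)}R(v,u)\,a,\qquad\qquad J(v,w)=\bigvee_c s_c(v)\,s_c(w)^\top .$$
Think of $s_c(v)$ as the set of states in $v$ that can reach color $c$. From (R1) we get, for all nodes,
$$R(v,u)\,s_c(u)\le s_c(v),\qquad R(v,u)\,J(u,u')\,R(w,u')^\top\le J(v,w).\tag{1}$$

To *solve* an instance is to compute $s_c(u)$ for every mark $(c,u,a)$, and $J(v,w)$ for every close pair. Whenever we create an instance, we renumber its colors consecutively. This takes linear time with a scratch array.

**Theorem 2.** *An instance of dimension $k$ with $N$ nodes and at most $k$ marks in each node can be solved in time $O(Nk^\gamma)$.*

## 4. Compressing the configuration graph

In this section we derive Proposition 1 from Theorem 2. Fix a product graph $G$.

### 4.1. Pieces

The *boundary* $\partial P$ of a set $P$ of nodes, in $T$ or in $S$, consists of the nodes of $P$ that have a neighbor outside $P$. In $S$, we also put the root $\rho$ into the boundary of every set that contains it. A *piece* is a connected set with at most two boundary nodes.

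Apply Lemma 1 to a piece $P$, with $Z=\partial P$. Then the singletons of $B$ and the components of $P-B$ are pieces. We call this *cutting $P$ with parameter $b$*.

**Lemma 2.** *Every piece $P$ has partitions $\mathcal P_0,\mathcal P_1,\dots$ into pieces such that:*

1. *$\mathcal P_j$ has $O(1+|P|/2^j)$ pieces, each of size at most $2^j$;*
2. *every piece of $\mathcal P_{j+1}$ is a union of $O(1)$ pieces of $\mathcal P_j$;*
3. *$\mathcal P_j=\{P\}$ when $2^j\ge|P|$.*

*They can be computed in time $O(|P|\lg|P|)$.*

*Proof.* If $|P|\ge2$, cut $P$ with parameter $|P|/2$. This gives $O(1)$ pieces of size at most $|P|/2$. Continue recursively. Let $\mathcal P_j$ consist of the maximal pieces of size at most $2^j$ that appear in the recursion. Item 3 is clear. A piece of $\mathcal P_{j+1}$ either belongs to $\mathcal P_j$ or is cut directly into pieces of $\mathcal P_j$, which gives item 2.

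Since sizes halve, the pieces whose size is in $(2^i,2^{i+1}]$ are pairwise disjoint. Summing over $i\ge j$, at most $2|P|/2^j$ pieces have size greater than $2^j$. Every member of $\mathcal P_j$ other than $P$ comes from cutting one of them, which gives item 1. ∎

### 4.2. Summaries

For pieces $P\subseteq T$ and $D\subseteq S$, the *block* $(P,D)$ is the subgraph of $G$ induced by $P\times D\times[\kappa]$. Its *frame* is
$$F(P,D)=\big((\partial P\times D)\cup(P\times\partial D)\big)\times[\kappa].$$
Its *summary* is the reachability relation of the block, restricted to the frame. By the definition of a product graph, an edge of $G$ can enter or leave a block only in a vertex of the frame.

**Lemma 3.** *Let $P$ and $D$ be partitioned into $O(1)$ pieces $P_i$ and $D_j$. Suppose that the frames of the blocks $(P_i,D_j)$ have at most $f$ vertices each, where $f\ge\kappa$. Given the summaries of these blocks, the summary of $(P,D)$ can be computed in time $O(f^\gamma)$.*

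*Proof.* A boundary node of $P$ is a boundary node of the piece $P_i$ that contains it, and likewise for $D$. Hence $F(P,D)$ is contained in the union of the small frames.

Form a graph on this union. Its edges are the pairs in the given summaries, and the edges of $G$ between different small blocks. The latter are found by scanning the $O(\kappa)$ edges at each frame vertex.

A path in $(P,D)$ between two frame vertices splits into maximal segments inside small blocks. Each segment begins and ends in the frame of its small block. So the required summary is a restriction of the reflexive transitive closure of our graph. ∎

We now partition $T$ into *main pieces*. If $n\ge q$, we cut $T$ with parameter $q$, and obtain $O(n/q)$ pieces of size at most $q$. If $n<q$, the only main piece is $T$.

**Lemma 4.** *The summaries of the blocks $(P,S)$, for all main pieces $P$, can be computed in time $O(\kappa^\gamma q^{\gamma-1}n)$.*

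*Proof.* Apply Lemma 2 to $S$, obtaining partitions $\mathcal D_j$, and to each main piece $P$, obtaining partitions $\mathcal P_j$. This takes time $O((n+q)\lg q)$, which is within the bound since $\gamma>2$.

Let $h=\lceil\log_2q\rceil$. For $j=0,\dots,h$ we compute the summaries of all blocks in $\mathcal P_j\times\mathcal D_j$. For $j=0$ we do this directly, and afterwards we use Lemma 3. One block on level $j$ costs $O((\kappa2^j)^\gamma)$. The only block on level $h$ is $(P,S)$.

Suppose that $n\ge q$. A main piece has $O(4^{h-j})$ blocks on level $j$. Since $\gamma>2$, it costs
$$\sum_{j\le h}O\big(4^{h-j}(\kappa2^j)^\gamma\big)=O(\kappa^\gamma q^\gamma).$$
There are $O(n/q)$ main pieces, so the bound follows.

Suppose that $n<q$. A level with $2^j<2n$ has $O(nq/4^j)$ blocks, so these levels cost $O(\kappa^\gamma qn^{\gamma-1})$ together. On a level with $2^j\ge2n$ we have $\mathcal P_{j-1}=\{T\}$. The boundary of $T$ is empty, so the frames being combined have size $O(\kappa n)$. Such a level has $O(q/2^j)$ blocks, and these levels cost $O((q/n)(\kappa n)^\gamma)$ together. Both amounts are $O(\kappa^\gamma q^{\gamma-1}n)$. ∎

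### 4.3. From Theorem 2 to Proposition 1

Contract each main piece to one node. By Lemma 1 the result is a binary tree $U$, with $N=O(1+n/q)$ nodes. The *bag* of a node $P$ of $U$ is the frame $F(P,S)$. It contains all terminals over $P$. We pad the bags with isolated vertices to a common size $k=O(\kappa\min(n,q))$. Note that $Nk^\gamma=O(\kappa^\gamma q^{\gamma-1}n)$.

Let $E(u,u)$ be the summary for the node $u$ of $U$. For adjacent $u,v$, let $E(u,v)$ be the matrix of the edges of $G$ from bag $u$ to bag $v$. These matrices define a graph $H$ on the union of the bags. As in Lemma 3, reachability in $H$ agrees with reachability in $G$.

Let $R(u,v)$ be the matrix of reachability from bag $u$ to bag $v$. Condition (R1) is clear. Condition (R2) holds because edges of $H$ join only bags of close nodes.

We compute $R$ on close pairs in two passes. Let $L(u)$ describe the paths from bag $u$ to bag $u$ that use only bags in the subtree of $u$. Splitting a path at its visits to bag $u$ gives
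$$L(u)=\Big(E(u,u)\vee\bigvee_{v\text{ child of }u}E(u,v)L(v)E(v,u)\Big)^*.$$
In the root, $R(u,u)=L(u)$. For a child $v$ of $u$, the same splitting gives
$$R(v,v)=\big(L(v)\vee E(v,u)R(u,u)E(u,v)\big)^*.$$
Finally, for adjacent $u$ and $v$, a path from bag $u$ to bag $v$ must use an edge of $E(u,v)$. Hence $R(u,v)=R(u,u)E(u,v)R(v,v)$. The computation takes time $O(Nk^\gamma)$.

For each color $c$ that occurs in a bag $u$, create a mark $(c,u,a)$, where $a$ is the set of terminals of color $c$ in this bag. A node gets at most $k$ marks. Two vertices of bag $u$ meet if and only if the corresponding entry of $J(u,u)$ is $1$. The terminals $(x,\rho,i)$ and $(x,\rho,j)$ are in the same bag, so Theorem 2 gives Proposition 1.

## 5. Proof of Theorem 2

We first give an algorithm with a logarithmic overhead. It is important that the overhead multiplies only the number of nodes, and not the number of marks.

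**Lemma 5 (Main Lemma).** *An instance of dimension $k$ with $N$ nodes and $m$ marks can be solved in time $O((N\lg N+m/k)\,\mu)$.*

The proof takes the next five paragraphs with bold headings. Moving $O(m)$ vectors costs $O(mk)$, which is within the bound, and we do not mention it again.

**Shortcuts.** Take a centroid decomposition of the tree $U$. That is, choose a node whose removal leaves components of at most half the size, and recurse into the components. Let $C_z$ be the connected set in which $z$ was chosen. Every node belongs to $O(\lg N)$ of these sets.

A *shortcut* is a pair $(v,z)$ with $v\in C_z$ and $v\ne z$. There are $O(N\lg N)$ shortcuts, and we index them by $v$ and the depth of $z$ in the recursion. For a shortcut $(v,z)$, let $v'$ be the neighbor of $v$ in the direction of $z$. Then $v'=z$, or $(v',z)$ is a shortcut. By (R2), we can therefore compute $R(v,z)$ and $R(z,v)$ for all shortcuts with $O(1)$ products each.

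For nodes $u\ne w$, let $z(u,w)$ be their lowest common ancestor in the recursion tree. This node is between $u$ and $w$ in $U$, and its set $C_z$ contains both of them. It can be found in constant time.

**Skeletons.** For a color $c$, take the nodes that carry a mark of color $c$, and close this set. Then, for every edge $\{u,w\}$ of the closed set, insert the node $z(u,w)$. The result $Y_c$ is the *skeleton* of $c$.

We have only subdivided edges of a closed set, so $Y_c$ is closed. Every edge of $Y_c$ joins an ancestor with a descendant, and is a shortcut in one of its two orientations. The skeletons have total size $O(m)$.

All skeletons are built in time $O(N+m)$. Radix sort the marks by color and preorder number. Insert the lowest common ancestors of consecutive nodes of the same color, which closes the sets, and sort again. In a closed set, the parent of a node is its lowest common ancestor with its predecessor in preorder. Now subdivide the edges.

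For each shortcut, we list the colors whose skeleton has it as an edge. These lists have total length $O(m)$.

**The vectors $s_c$.** We compute $s_c(u)$ for all $u\in Y_c$, in a variable $x_c(u)$. Initially, $x_c(u)$ is the join of the vectors $R(u,u)a$ over the marks $(c,u,a)$. The initialization is batched by node. Then we make two passes over $U$.

- Visit the nodes $u$ in postorder. For every shortcut that joins $u$ with a descendant $w$, and every color $c$ on its list, add $R(u,w)x_c(w)$ to $x_c(u)$.
- Visit the nodes $u$ in preorder. For the same $w$ and $c$, add $R(w,u)x_c(u)$ to $x_c(w)$.

By (1), we always have $x_c(u)\le s_c(u)$. Conversely, the path in $Y_c$ from a mark $(c,y,a)$ to $u$ first goes up and then goes down. The two passes follow its edges in this order. By (R2), we end with $x_c(u)\ge R(u,y)a$. Thus $x_c(u)=s_c(u)$.

The order of the passes does not depend on the color. All colors on the list of a shortcut are therefore handled in one batch per pass. Summing over the shortcuts gives time $O((N\lg N+m/k)\mu)$.

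**Crossing an edge.** Two marks $(c,y,a)$ and $(c,y',a')$ of the same color, possibly equal, define the *term*
$$\tau(v,w)=R(v,y)\,a\,\big(R(w,y')\,a'\big)^\top .$$
The matrix $J(v,w)$ is the join of all terms $\tau(v,w)$. For adjacent $v,w$, we say that the term *crosses* $(v,w)$ if $y$ is on the side of $v$ and $y'$ is on the side of $w$.

**Claim 1.** *Within the time bound of the Main Lemma, one can compute matrices $X(v,w)\le J(v,w)$, for all adjacent $v,w$, such that $\tau(v,w)\le X(v,w)$ for every term that crosses $(v,w)$.*

*Proof.* For each shortcut $(v,z)$, compute in one batch
$$W(v,z)=\bigvee_{c\text{ on the list of }(v,z)}s_c(v)\,s_c(z)^\top .$$
Start with $X=0$. For each $z$, process the shortcuts $(v,z)$ by decreasing distance of $v$ from $z$. With $v'$ the neighbor of $v$ towards $z$, do the following:

- add $W(v,z)R(v',z)^\top$ to $X(v,v')$, and add its transpose to $X(v',v)$;
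- if $v'\neq z$, add $R(v',v)W(v,z)$ to $W(v',z)$.

This takes $O(1)$ products per shortcut. By (1), the inequalities $W\le J$ and $X\le J$ are preserved.

Consider a term that crosses $(v,w)$. The path from $y$ to $y'$ is a concatenation of paths that stand for edges of $Y_c$. One of these contains the edge $\{v,w\}$, and it comes from a shortcut $(u,z)$. Since $X(w,v)=X(v,w)^\top$, we may exchange the two marks if necessary, and assume that the nodes appear on the path in the order
$$y,\ u,\ v,\ w,\ z,\ y' .$$
Consecutive nodes here may coincide, except for $v$ and $w$.

Initially $W(u,z)\ge s_c(u)s_c(z)^\top$. The second rule carries this matrix from $u$ to $v$. So when $(v,z)$ is processed, we have $W(v,z)\ge R(v,u)s_c(u)s_c(z)^\top$. The first rule then gives
$$X(v,w)\ \ge\ R(v,u)R(u,y)\,a\,\big(R(w,z)R(z,y')\,a'\big)^\top\ =\ \tau(v,w),$$
where the equality is (R2). ∎

**The matrices $J$.** For every node $h$, compute
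$$\Delta(h)=\bigvee_{c\,:\,h\in Y_c}s_c(h)s_c(h)^\top\ \vee\bigvee_{h'\text{ adjacent to }h}X(h,h')R(h,h')^\top .$$
The first join is one batch per node. By (1), we have $\Delta(h)\le J(h,h)$.

**Claim 2.** *For every term $\tau$ and node $v$, there is a node $h$ with $\tau(h,h)\le\Delta(h)$ and $\tau(v,v)=R(v,h)\,\tau(h,h)\,R(v,h)^\top$.*

*Proof.* Let $h$ be the node that is between every two of $v,y,y'$. The equality follows from (R2).

If $h=y'$, then $h\in Y_c$ and $\tau(h,h)\le s_c(h)s_c(h)^\top$. Otherwise let $h'$ be the neighbor of $h$ towards $y'$. The term crosses $(h,h')$. By (R2) and Claim 1,
$$\tau(h,h)=\tau(h,h')R(h,h')^\top\le X(h,h')R(h,h')^\top .\qquad∎$$

Now propagate $\Delta$ along the edges of $U$, first bottom-up and then top-down. Propagating from $w$ to $v$ means adding $R(v,w)\Delta(w)R(v,w)^\top$ to $\Delta(v)$. By (1), the result in $v$ is at most $J(v,v)$. By Claim 2 and (R2), it is at least every term $\tau(v,v)$. So it equals $J(v,v)$.

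For adjacent $v,w$ we have
$$J(v,w)=X(v,w)\ \vee\ J(v,v)R(w,v)^\top\ \vee\ R(v,w)J(w,w).$$
Indeed, the right side is at most $J(v,w)$, by (1). For the converse, take a term. If $y'$ is on the side of $v$, then $\tau(v,w)=\tau(v,v)R(w,v)^\top$. If $y$ is on the side of $w$, then $\tau(v,w)=R(v,w)\tau(w,w)$. In the remaining case the term crosses $(v,w)$.

These last steps use $O(N)$ products. The Main Lemma is proved.

**Removing the logarithm.** Call an instance with $N$ nodes *tame* if it has at most $3kN$ marks, and all but at most two of its nodes carry at most $k$ marks. The instances in Theorem 2 are tame.

**Lemma 6.** *A tame instance with $N$ nodes can be solved in time $O(N\mu)$, not counting calls that solve other tame instances of the same dimension. These have at most $\lg N+2$ nodes each, and at most $6N$ nodes in total.*

*Proof.* Apply Lemma 1 with $b=\lg N$, taking for $Z$ the nodes with more than $k$ marks. The *ports* of a component $K$ of $U-B$ are its one or two neighbors in $B$. Let $K^+$ be the subtree that consists of $K$ and its ports. The sets $K^+$ have total size at most $3N$.

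Compute $R(v,u)$ and $R(u,v)$ for every $K$, every port $u$ of $K$, and every $v\in K^+$. This takes $O(N)$ products. An edge of the tree $B$ is either an edge of $U$ or joins the two ports of a component. So we now have the transfer system on $B$. We continue in three steps.

*Step 1: from the components to the ports.* For each $K$, solve the following instance on $K^+$. It has the marks located in $K$, and a mark $(c,u,0)$ for each port $u$ and each color $c$ that occurs in $K$. There are at most $3k|K|$ marks, and only ports can carry more than $k$, so the instance is tame. Its solution contains the vectors
$$a_{c,K,u}=\bigvee_{\text{marks }(c,y,a),\ y\in K}R(u,y)\,a .$$

*Step 2: the tree $B$.* Consider the instance on $B$ that has the original marks located in $B$ and all the marks $(c,u,a_{c,K,u})$. A path from a node of $B$ to a node of $K$ passes through a port of $K$. By (R1) and (R2), this instance has the same vectors $s_c(v)$ as the original one, for all $v\in B$. Hence it also has the same matrices $J$ on $B$.

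The instance has $O(N/\lg N)$ nodes and $O(kN)$ marks. The Main Lemma solves it in time $O(N\mu)$. We obtain all required outputs that concern only nodes of $B$. For each $K$, we also obtain $s_c(u)$ for its ports $u$ and its colors $c$, and $J(u,u')$ for all pairs of its ports.

*Step 3: from the ports to the components.* Solve the instance of Step 1 again, with each mark $(c,u,0)$ replaced by $(c,u,s_c(u))$. Denote its vectors and matrices by $s'_c$ and $J'$.

A path from $v\in K^+$ to a node outside $K$ contains a port. Hence $s'_c(v)=s_c(v)$ if $c$ occurs in $K$. If $c$ does not occur in $K$, then $s_c(v)$ is the join of $R(v,u)s_c(u)$ over the ports $u$. Together with (1), this gives for $v,w\in K^+$
$$J(v,w)=J'(v,w)\ \vee\bigvee_{\text{ports }u,u'}R(v,u)\,J(u,u')\,R(w,u')^\top .$$
We evaluate this formula for the close pairs, with $O(|K|)$ products. Every close pair of $U$ lies in $B$ or in some $K^+$, so the instance is solved. ∎

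We can now finish the proof of Theorem 2. Apply Lemma 6 to the given instance, and once more inside each of its calls. This takes time $O(N\mu)$, apart from calls on *small* instances. These are tame, have $O(N)$ nodes in total, and have at most
$$p=\lg(\lg N+2)+2$$
nodes each. There are two cases.

Suppose that $p\le k$. We solve each small instance by the Main Lemma. The total time is $O(N\lg k\cdot\mu)=O(Nk^\gamma)$.

Suppose that $k<p$. Number the nodes and the colors of each small instance consecutively. A small instance with $N_0$ nodes is then described by a word of length $O(N_0k^2)$ over an alphabet of size $O(p^2)$. Its solution has length $O(N_0k^2)$ as well. The number of possible descriptions is $2^{O(p^3\lg p)}=N^{o(1)}$.

We keep the descriptions seen so far in a trie, together with their solutions. A new description is solved by the Main Lemma, in time polynomial in $p$. For a repeated one, we copy the stored solution. Reading descriptions and copying solutions takes time $O(Nk^2)$. Building the trie and solving the distinct instances takes time $N^{o(1)}$.

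This completes the proof of Theorem 2, and therefore of Proposition 1 and Theorem 1.

## 6. Applications

We give two applications. The first extends Theorem 1 beyond trees. The second turns an evaluation algorithm into an algorithm for finding cliques, which limits further improvements.

**Graphs of bounded treewidth.** A *data graph* is a directed graph with labeled edges, whose $n$ vertices have labels and data values from $[n]$. Regular XPath is interpreted in it as before, except that a move follows an edge with a given label, forwards or backwards. This gives a fragment of the language GXPath of Libkin, Martens and Vrgoč [14].

**Theorem 3.** *Suppose that a data graph with $n$ vertices and $m$ edges is given with a tree decomposition of width $w\ge1$ that has $O(n)$ bags. Then a query $\varphi$ can be evaluated in time $O(w^\gamma|\varphi|^{\gamma-1}(n+m))$.*

For fixed $w$, such a decomposition can be computed in linear time [5].

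*Proof.* Make the decomposition binary by duplicating bags, and let $T$ be its tree. Number the vertices inside each bag. For a comparison with parse tree $S$, form a product graph over $T$ and $S$ with $\kappa=4(w+1)$. The last coordinate now holds a position in the bag and one of the four states. Thus every configuration of the automaton has one copy for each bag that contains its vertex.

Join the copies of the same configuration in adjacent bags, in both directions. Put the edges for tests, the edges from the table in Section 3, and the colors on all copies. Put the edges for a move along an edge $uv$ into one bag that contains both $u$ and $v$. The deeper of the topmost bags of $u$ and of $v$ is such a bag.

The bags that contain a given vertex are connected in $T$. Hence reachability between copies is the same as reachability between the configurations themselves. Proposition 1 handles $\alpha=\beta$, and the other queries are handled as in Section 3. ∎

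**Finding cliques.** The combinatorial $k$-Clique conjecture says that, for all $k\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects a $k$-clique in an $n$-vertex graph in time $O(n^{k-\varepsilon})$; see [1]. As usual, "combinatorial" is an informal term that excludes fast matrix multiplication and similar algebraic methods. The restriction matters, since several hypotheses about unrestricted algorithms have recently been refuted by such methods; see [10].

The reduction below is unconditional. It follows Nešetřil and Poljak [16] in viewing a large clique as a triangle of smaller ones.

**Theorem 4.** *Fix $1\le r\le\ell$. Given a graph with $n$ vertices, one can construct in time $O(n^{r+2}+n^{\ell+1})$ a query of size $O(n^{r+2})$ and a data tree of size $O(n^{\ell+1})$, such that the query selects some node if and only if the graph has a clique of size $2r+\ell$. The query uses a fixed alphabet, only the moves $\downarrow$ and $\uparrow$, one comparison, and no star.*

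*Proof.* Let the vertices be $1,\dots,n$. We may assume that the graph has an $r$-clique. The root of the tree has one child with label $a$ for each $r$-clique, and one child with label $c$ for each $\ell$-clique. Below the child for a clique we attach, for each vertex $i$ of the clique, a path of $i$ nodes whose last node has label $\#$. All other nodes have a blank label. All data values are distinct.

Let $\lambda_i$ be $\langle\downarrow/\cdots/\downarrow/[\#]\rangle$, with $i$ moves. In the node of a clique, it says that $i$ belongs to the clique. For an $r$-clique $A$, define
$$\mathrm{is}_A=\bigwedge_{i\in A}\lambda_i,\qquad\qquad \mathrm{adj}_A=\bigwedge_{i\text{ not adjacent to some vertex of }A}\neg\lambda_i .$$
Both have size $O(n^2)$. In the node of an $r$-clique, $\mathrm{is}_A$ says that this clique is $A$. In the node of any clique, $\mathrm{adj}_A$ says that the clique is completely adjacent to $A$, and in particular disjoint from $A$. The query is
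$$a\ \wedge\ \Big(\bigcup_A\,[\mathrm{is}_A]/\!\uparrow\!/\!\downarrow\!/[c\wedge\mathrm{adj}_A]\ =\ \bigcup_{A'}\,[\mathrm{adj}_{A'}]/\!\uparrow\!/\!\downarrow\!/[c\wedge\mathrm{adj}_{A'}]\Big),$$
where $A$ and $A'$ range over the $r$-cliques.

Since data values are distinct, the two sides must reach the same node. So the node of $A$ is selected exactly when there are an $r$-clique $A'$ and an $\ell$-clique $C$ such that $A$, $A'$ and $C$ are pairwise completely adjacent. ∎

**Corollary 1.** *Assume the combinatorial $k$-Clique conjecture. There are no constants $d$ and $\delta>0$ such that a combinatorial algorithm evaluates the queries of Theorem 4 in time $O(|\varphi|^d+|\varphi|^{2-\delta}|t|)$.*

*Proof.* We may assume that $\delta\le1$ and $d\geq 1$. Choose $r$ with $\delta(r+2)\ge6$, and then $\ell\ge r$ with $d(r+2)\le2r+\ell-1$. By Theorem 4, such an algorithm would detect cliques of size $2r+\ell$ in time
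$$O\big(n^{d(r+2)}+n^{(2-\delta)(r+2)+\ell+1}\big)=O(n^{2r+\ell-1}).\qquad∎$$

Under the conjecture, the exponent in the bound $O(|\varphi|^2|t|)$ of Theorem 1 is thus optimal for combinatorial algorithms, even if the query may first be compiled in polynomial time.
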